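# AN EQUATION OF LENGTH 16 WITH EXACTLY ONE NON-SOLUTION IN A TORSION-FREE GROUP

Claude

*Autonomous unpublished manuscript*

It is shown that, over some finitely generated torsion-free group, an equation with only 16 occurrences of the unknown has exactly one non-solution, and that 6 occurrences never suffice. Moreover, every map from a group to itself, extended by the value 1, is given by a word of length 16 over a suitable larger group.

*Key words:* equations in groups, mixed identities, non-topologizable groups, groups acting on trees.

*MSC:* 20F70, 20F06, 20E08, 22A05.

## 1. Introduction

**Main theorem.** *For any group $L$ and any map $f\colon L\to L$, there is a group $H\supseteq L$, generated by $L$ and elements $c_1,\dots,c_8,q_1,\dots,q_7$, such that the word*
$$
w(x)=c_1^{xq_1}c_2^{xq_2}\cdots c_7^{xq_7}c_8^{x}\in H*\langle x\rangle_\infty \tag{1}
$$
*satisfies*
$$
w(g)=f(g)\ \text{ for } g\in L,\qquad w(h)=1\ \text{ for } h\in H\setminus L .
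$$
*If $L$ is torsion-free, then so is $H$.*

Here $g^h=h^{-1}gh$. The *length* of a word, or of the corresponding equation, is the number of letters $x^{\pm1}$ in it. Thus, word (1) has length 16.

**Corollary 1.** *There is a finitely generated torsion-free group over which an equation of length 16 has exactly one non-solution. Every countable torsion-free group embeds in such a group.*

Such a group is non-topologizable, that is, its only Hausdorff group topology is discrete. The first torsion-free group with an equation having exactly one non-solution was found by Klyachko and Trofimov [KT05], who pointed out how complicated their equation is. The closest earlier examples compare with ours as follows.

| Example | Torsion-free | Equations whose solution sets cover a proper cofinite subset | Length |
|---|---|---|---|
| [O80] | no | several equations $x^n=g_i$ | $n\ge665$ |
| [T05] | no | $[x,a]^n=1$, with $2n$ non-solutions | $2n\ge1330$ |
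| [KT05] | yes | one equation with one non-solution | $16hn$, where $1\ll h\ll n$ |
| [KOO13] | no | one equation with one non-solution | $8n$, where $n\gg1$ |
| Corollary 1 | yes | one equation with one non-solution | $16$ |

The groups from [KOO13] can contain any prescribed countable group without involutions. All four earlier constructions rest on the Novikov–Adyan theory or on graded presentations [O89], which is the source of the large parameters. Banakh and Protasov [BP10] noted that the 665th Zariski topology of Ol'shanskii's group is discrete and asked what happens below 665. (The $n$th Zariski topology is generated by the sets of non-solutions to equations of length at most $n$.) By Corollary 1, the 16th Zariski topology can already be discrete.

The main theorem also gives a torsion-free version, with bounded length, of Theorem 1 of [KT05].

**Corollary 2.** *Every subset of a torsion-free group is the set of all non-solutions to an equation of length 16 in a larger torsion-free group. For any cardinals $\mathbf s$ and $\mathbf n$ with infinite sum, some equation of length 16 over a torsion-free group has exactly $\mathbf s$ solutions and $\mathbf n$ non-solutions.*

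In the opposite direction, we prove the following.

**Theorem 1.** *An equation with exactly one non-solution in a torsion-free group has length at least 7.*

**Remark.** The least possible length therefore lies between 7 and 16. We have not determined its exact value.

The proofs use only Bass–Serre theory [Se80] and elementary topology. The elements $q_j$ act as automorphisms of a normal subgroup containing the $c_j$, and we build these automorphisms by a back-and-forth procedure. Each step is a small cancellation quotient of a tree product.

Several ingredients have precedents. Iterated small cancellation over malnormal amalgamated subgroups was used by Shelah [Sh80] for his uncountable non-topologizable group. Moving the unknown into a normal subgroup by means of $c^x$ or $[x,c]$ is a familiar device; see [T05] and [BST23]. Relations $g_1^k\cdots g_n^k=1$ holding for prescribed $k$ only occur in Leary's groups [L18]. Pictures and curvature counting are standard; see, e.g., [BoP92].

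## 2. Marked groups and systems

Let $C$ be the free group with basis $c=(c_1,\dots,c_8)$. Recall that a subgroup $B$ of a group $K$ is *malnormal* if $B\cap B^g=\{1\}$ for all $g\in K\setminus B$.

By a *marked group* we mean a group $K$ with a conjugation-invariant set $\Omega(K)$ of *marked tuples* $y=(y_1,\dots,y_8)\in K^8$ such that

**M1.** each $y\in\Omega(K)$ freely generates a malnormal subgroup $\langle y\rangle$;

**M2.** if $y,y'\in\Omega(K)$ and $\langle y\rangle\cap\langle y'\rangle\ne\{1\}$, then $y'=y^g$ for some $g\in\langle y\rangle$.

The elements of the subgroups $\langle y\rangle$ are also called *marked*. For $p\in C$, we write $y(p)$ for the image of $p$ under the homomorphism $c_j\mapsto y_j$.

A subgroup $B$ of a marked group is *good* if it is malnormal and has the following property:

> if each of $g,h$ is marked or conjugate to an element of $B$, and $1\ne gh\in B$, then $g,h\in B$.

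**Lemma 1.** *Let $B$ be a good subgroup of a marked group $K$, and let $X$ be the set of marked tuples not lying in $B$. Then*

1) *$K$ acts freely on $\Omega(K)$ by conjugation;*

2) *$\langle y\rangle\cap B=\{1\}$ for $y\in X$;*

3) *the formula $p\cdot y\cdot b=y^{y(p)b}$ defines commuting actions on $X$, of $C$ on the left and of $B$ on the right, and $p\cdot y\cdot b=y$ only if $p=1$ and $b=1$;*

4) *if $y,y'\in X$, $b\in B$, and $by'_j\in y_jB$, then $y'_j=y_j^b$ and $y'=c_j^s\cdot y\cdot b$ for some integer $s$.*

**Proof.** An element fixing $y$ lies in $\langle y\rangle$ by malnormality, and $\langle y\rangle$ has trivial centre. This gives 1).

If $1\ne b\in\langle y\rangle\cap B$ and $g\in\langle y\rangle$, then $b=g\cdot g^{-1}b$ is a product of two marked elements, so $g\in B$. This gives 2). The action axioms in 3) are immediate, and the rest of 3) follows from 1) and 2).

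In 4), the product $y_j^{-1}\cdot by'_jb^{-1}$ lies in $B$, while $y_j\notin B$. Hence this product is trivial. By M2, $by'b^{-1}=y^g$ with $g\in\langle y\rangle$. The element $g$ commutes with $y_j$ and is therefore a power of $y_j$. ∎

An embedding $\varphi\colon A\to K$ of marked groups is *good* if $\varphi(A)$ is a good subgroup and $\varphi(\Omega(A))$ is the set of all tuples from $\Omega(K)$ lying in $\varphi(A)$.

A *system* consists of marked groups $A$ and $K$ with $\Omega(K)\neq\varnothing$, good embeddings $\varphi_1,\dots,\varphi_8\colon A\to K$, and functions $\deg_A$ and $\deg_K$ from $\Omega(A)$ and $\Omega(K)$ to the free group with basis $t_1,\dots,t_8$. We require the following for all $j$ (modulo 8) and all $a\in A\setminus\{1\}$:

**S1.** $\varphi_j(a)\ne\varphi_{j+1}(a)$;

**S2.** no marked element of $K$ conjugates $\varphi_{j-1}(a)\varphi_j(a)^{-1}$ to $\varphi_{j+1}(a)\varphi_j(a)^{-1}$;

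**S3.** conjugate tuples have equal degrees, and $\deg_K\varphi_j(y)=(\deg_Ay)\,t_j$ for $y\in\Omega(A)$.

These conditions are invariant under cyclic renumbering of the indices.

## 3. One step of the construction

Fix a system, and identify $A$ with $\varphi_8(A)\subseteq K$. We shall extend all the maps $\varphi_j$ from $A$ to $K$.

For $j=1,\dots,7$, take a copy $K_j$ of $K$ and amalgamate the copy of $A$ in $K_j$ with $\varphi_j(A)\subseteq K$ by means of $\varphi_j$. Let $P$ be the resulting tree product of $K,K_1,\dots,K_7$. The isomorphism $K\to K_j$ extends $\varphi_j$, and we denote it by $\varphi_j$ too. Put $K_8=K$ and $\varphi_8=\mathrm{id}_K$. For $y\in\Omega(K)$, we declare $\varphi_j(y)$ to be a marked tuple of $K_j$, of degree $(\deg_Ky)\,t_8^{-1}t_j$.

The group $P$ acts on its Bass–Serre tree $T$. Let $u$ be the vertex corresponding to $K$, and let $v_1,\dots,v_7$ be its neighbours corresponding to $K_1,\dots,K_7$. The translates of $u$ are called *central* vertices. The translates of $v_j$, and the edges incident to them, have *colour* $j$. So there are eight *types* of vertices, and every edge joins a central vertex to a coloured one. We write $\|g\|$ for the translation length of $g\in P$; it is even. As usual, $g$ is *elliptic* if $\|g\|=0$ and *hyperbolic* otherwise.

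By conjugation, every vertex stabilizer $P_v$ becomes a marked group. The stabilizer $P_e$ of an edge is good in the stabilizers of both its ends, and it inherits from them the same marked tuples with the same degrees. A tuple is *marked in $P$* if it is marked in some $P_v$.

**Lemma 2.**

1) *The fixed set of a nontrivial elliptic element is either a single vertex or a union of edges of distinct colours with a common central vertex. In particular, it contains at most one vertex of each type.*

2) *If $y$ is marked in $P_v$ and a nontrivial element of $\langle y\rangle$ fixes $v'$, then $y$ is marked in $P_{v'}$, with the same degree.*

3) *$P$ is a marked group, and $K_1,\dots,K_8$ are good subgroups of $P$.*

**Proof.** Edges of the same colour at a vertex $v$ form one $P_v$-orbit. By malnormality, a nontrivial element cannot fix two of them. This proves 1). Assertion 2) follows by applying assertion 2) of Lemma 1 along the path from $v$ to $v'$.

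By 1), the vertex stabilizers are malnormal in $P$. Together with 2), this gives M1 and M2 for $P$.

Now let $1\ne gh\in P_v$, where each of $g,h$ is marked or conjugate into $P_v$. We may assume that $g,h\ne1$. Since $g$, $h$, and $gh$ are elliptic, $g$ and $h$ have a common fixed vertex [Se80, I.6.5]. Let $o$ be the one nearest to $v$. Suppose that $o\ne v$, and let $e$ be the first edge of the path from $o$ to $v$. Then $gh\in P_e$, and $o$ and $v$ have different types by 1).

If $g$ is marked, then it is marked in $P_o$ by 2). Otherwise, $g$ fixes a vertex of the same type as $v$. By 1), it then fixes an edge at $o$ of the same colour as $e$, so it is conjugate in $P_o$ into $P_e$. The same holds for $h$. As $P_e$ is good in $P_o$, we obtain $g,h\in P_e$, contrary to the choice of $o$. ∎

Put $X=\Omega(K)\setminus\Omega(A)$. If $A=\{1\}$, choose arbitrary elements $f_y\in K$ for $y\in X$. If $A\ne\{1\}$, put $f_y=1$ for all $y\in X$. Define
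$$
r_y=\varphi_1(y_1)\varphi_2(y_2)\cdots\varphi_7(y_7)\,y_8f_y^{-1}\qquad(y\in X).
$$
The conjugates of these elements in $P$ (but not their inverses) are called *relators*. Let $R$ be the subgroup generated by the relators, and let
$$
K^*=P/R .
$$

Since $y_j\notin A$, each relator is hyperbolic of translation length 14. The axis of $r_y$ passes through $u,\ v_1,\ \varphi_1(y_1)u,\ \varphi_1(y_1)v_2,\dots$. We direct each axis along the translation. The colours of its edges then read $1,1,2,2,\dots,7,7$ periodically. In particular, two such axes that share two edges at a central vertex have the same direction.

We say that two relators *agree at* a coloured vertex if their axes enter this vertex by the same edge and leave it by the same edge.

**Lemma 3.** *Let $\rho$ and $\rho'$ be conjugates of $r_y$ and $r_{y'}$, respectively.*

1) *If they agree at a vertex of colour $j$, then $y'=c_j^s\cdot y\cdot a$ for some $s\in\mathbb Z$ and $a\in A$.*

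2) *If they agree at two consecutive coloured vertices, then $\rho=\rho'$.*

**Proof.** Let $l$ be the colour following $j$. After a simultaneous conjugation, we have
$$
\rho=\varphi_j(y_j)\,z\,\varphi_l(y_l)\cdots,\qquad g^{-1}\rho'g=\varphi_j(y'_j)\,z'\varphi_l(y'_l)\cdots,
$$
where the right-hand sides are cyclic shifts of $r_y$ and $r_{y'}$, and $g$ takes the path $u,v_j,\varphi_j(y'_j)u$ to the path $u,v_j,\varphi_j(y_j)u$. Here $z=z'=1$ if $j\le6$, while $z=y_8f_y^{-1}$ and $z'=y'_8f_{y'}^{-1}$ if $j=7$. Thus $g=\varphi_j(a)$, where $a\in A$ and $ay'_j\in y_jA$. By Lemma 1, $y'_j=y_j^a$ and $y'=c_j^s\cdot y\cdot a$. This proves 1).

Suppose that the relators also agree at the next coloured vertex. There the role of $g$ is played by
$$
(\varphi_j(y_j)z)^{-1}g\,\varphi_j(y'_j)z'=z^{-1}\varphi_j(a)z'.
$$
Hence $z^{-1}\varphi_j(a)z'=\varphi_l(b)$, where $b\in A$ and $y'=c_l^{s'}\cdot y\cdot b$. Assertion 3) of Lemma 1 gives $s=s'=0$ and $a=b$, so $y'=y^a$.

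Assume that $a\ne1$; then $f_y=f_{y'}=1$. If $j\le6$, we have $\varphi_j(a)=\varphi_{j+1}(a)$, contrary to S1. If $j=7$, we have
$$
\bigl(\varphi_7(a)a^{-1}\bigr)^{y_8}=\varphi_1(a)a^{-1},
$$
contrary to S2. Therefore $a=1$, $y'=y$, $g=1$, and $\rho'=\rho$. ∎

**Lemma 4.** *Let the axes of relators $\rho_1,\dots,\rho_4$ pass through a coloured vertex $v$. Suppose that $\rho_1$ agrees with $\rho_2$, and $\rho_3$ with $\rho_4$, at the coloured vertices following $v$ on their axes. Suppose also that $\rho_2$ agrees with $\rho_3$, and $\rho_4$ with $\rho_1$, at the coloured vertices preceding $v$. Then $\rho_1=\rho_2$ or $\rho_2=\rho_3$.*

**Proof.** The pairs of edges by which the four axes enter and leave $v$ have the form
$$
(e_1,e_2),\quad(e_3,e_2),\quad(e_3,e_4),\quad(e_1,e_4).
$$
By Lemma 3, it suffices to obtain a contradiction when $e_1\ne e_3$ and $e_2\ne e_4$.

Let $\rho_i$ be conjugate to $r_{y^{(i)}}$, and let $k$ and $l$ be the colours preceding and following the colour of $v$. Apply Lemma 3 to the four consecutive pairs of relators. By assertion 3) of Lemma 1, the resulting exponents satisfy
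$$
c_k^{s_4}c_l^{s_3}c_k^{s_2}c_l^{s_1}=1\quad\text{in } C.
$$
So $s_2=s_4=0$ or $s_1=s_3=0$. The two cases are symmetric, and we consider the first.

In this case, $y^{(2)}$ is conjugate to $y^{(3)}$, and $y^{(1)}$ to $y^{(4)}$, by elements of $A$. Tuples conjugate by an element of $A$ give pairs of edges in the same $P$-orbit. Hence there are $g\in P_{e_3}$ and $h\in P_{e_1}$ with $ge_2=he_2=e_4$. They are nontrivial, and they are distinct because $P_{e_1}\cap P_{e_3}=\{1\}$. Thus $1\ne g^{-1}h\in P_{e_2}$. Since $P_{e_2}$ is good in $P_v$, we obtain $g\in P_{e_2}$, that is, $e_2=e_4$. ∎

## 4. Pictures

Let $S$ be a sphere with finitely many holes, together with a homomorphism $\pi_1S\to P$. The image of a loop is called its *label*. Some of the holes, whose labels are relators or their inverses, are designated as *cells*. The other holes are called *special*.

Since $T$ is contractible, there is an equivariant map from the universal cover of $S$ to $T$ with the following properties:

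- a boundary component lying over a hole with elliptic label is mapped to a vertex;
- a boundary component lying over a hole with hyperbolic label is mapped homeomorphically onto the corresponding axis;
- the map is transverse to the midpoints of edges.

We call $S$ with such a map a *picture*. The preimage of the midpoints projects to finitely many disjoint arcs and circles in $S$, each with a colour. The arcs are the edges of a planar graph whose vertices are the holes with hyperbolic labels. The valence of a vertex is the translation length of its label.

An end of an arc at a cell is *incoming* or *outgoing* according to whether the corresponding edge of the axis enters or leaves its coloured vertex. Each cell has one incoming and one outgoing end of each colour.

A lift of an arc between cells joins two boundary lines, and each of these lines determines a relator. The arc is *cancellable* if the two relators coincide. The ends of a cancellable arc have the same colour and are both incoming or both outgoing, so they belong to different cells. Since $S$ is oriented, the labels of these cells, read from the arc, are mutually inverse. Hence the loop surrounding the arc and the two cells has trivial label, and we can replace its interior by a disc without holes. This *cancellation* removes two cells. It does not change the induced homomorphism to $P/R$ from the fundamental group of the sphere with only the special holes.

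Let $\Gamma$ be a connected component of the graph. Its faces are discs. A loop running just inside the boundary of a face meets no arcs or circles, so its lift is mapped to one component of the complement of the midpoints in $T$. This component contains a single vertex $v$, which is fixed by the label of the loop. We call this label and the type of $v$ the *label* and the *type* of the face.

Every arc of $\Gamma$ separates a central face from a coloured one. If the label of a face is trivial, the loop lifts to a closed loop. The corners of the face then give axes through $v$, and consecutive axes share the edge corresponding to the side between them.

A face of $\Gamma$ is *exceptional* if it contains a special hole, and *ordinary* otherwise.

**Lemma 5.** *Suppose that a picture has either at most three special holes, all with elliptic labels, or two special holes with labels of translation length at most 4. Let $\Gamma$ be a component containing a cell, and suppose that all its ordinary faces have trivial labels. Then $\Gamma$ has a cancellable arc.*

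**Proof.** Assume that there is no cancellable arc. The special holes that are vertices of $\Gamma$ will be called *short* vertices; they have valence 2 or 4.

Give each short vertex the charge 14. Give a face with $d$ corners at cells and $k$ corners at short vertices the charge $14-6d-7k$. As cells have valence 14, the total charge is
$$
14(V-E+F)=28,
$$
where $V,E,F$ are the numbers of vertices, edges, and faces of $\Gamma$. Note that an ordinary face has at least two corners, because axes do not backtrack.

*Redistribution.* Call a face *thin* if it is ordinary, $d=2$, and $k=0$. Its charge is 2. The arcs with both ends at cells split into *bundles*, that is, maximal sequences in which consecutive arcs bound a thin face. The thin faces of a bundle are alternately central and coloured. Two coloured ones would give a cancellable arc by Lemma 3. Hence a bundle has at most four arcs, and a bundle of four arcs lies between coloured faces.

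A bundle of $m\ge2$ arcs passes the charge of its thin faces to the faces on its two sides, $m-1$ to each. Across a bundle of one arc, we move the charge 2 from the coloured face to the central face.

Thin faces now have charge zero. Any other face receives charge only across sides joining cells: at most 2 per side if it is central, and at most 3 per side if it is coloured. Let $\kappa$ denote the new charge of a face that is not thin.

*Central faces with $k=0$.* Here $\kappa\le14-4d$. The colour of the sides changes by $\pm1$ modulo 7 at every corner, so $d\ne1,3$. Therefore $\kappa\le6$, and $\kappa<0$ if the face is ordinary.

*Coloured faces with $k=0$.* Here $\kappa\le14-3d$. Every corner lies between an incoming end and an outgoing end. So, if $d$ is odd, some side has one incoming and one outgoing end. Such an arc cannot bound a thin central face, because the two colours at a central corner determine which end is which. It is therefore a bundle by itself, and
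$$
\kappa\le14-6d+3(d-1)-2=9-3d\quad\text{for odd } d.
$$
If the face is ordinary and $d=4$, then, by Lemma 4, one of the four adjacent bundles has at most two arcs. In this case, $\kappa\le-10+3\cdot3+1=0$.

Thus, for all faces with $k=0$,
$$
\kappa\le0\ \text{ if the face is ordinary},\qquad \kappa\le8\ \text{ if it is exceptional}.
$$

*Faces with $k\ge1$.* If $d=0$, then $\kappa=14-7k$. If $d\ge1$, at most $d-1$ sides join cells, so
$$
\kappa\le11-7k-3d\ \text{ for a coloured face},\qquad\kappa\le12-7k-4d\ \text{ for a central face}. \tag{2}
$$
In particular, $\kappa\le7$. Divide the charge of an ordinary face equally among its $k$ corners at short vertices. The share of a corner is 1 in a bigon whose other corner is at a cell, 0 in a bigon with $k=2$, and at most $-2$ in all other cases.

*The count.* If $\Gamma$ has no short vertices, the total charge is at most $3\cdot8<28$. If it has one, the total is at most $14+4+8<28$.

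Suppose that there are two short vertices. They carry the charge 28, and all faces are ordinary. A short vertex not adjacent to a cell has no positive shares. By connectedness, some short vertex is adjacent to a cell. So it suffices to prove that the shares at any short vertex $\Sigma$ adjacent to a cell $\Pi$ have negative sum.

The corners at $\Sigma$ cannot all lie in bigons, since $\Pi$ has valence 14. The sum is therefore negative if $\Sigma$ has valence 2. It is also negative if at least two corners do not lie in bigons.

In the remaining case, four consecutive arcs join $\Sigma$ to $\Pi$ and bound three bigons. The fourth face at $\Sigma$ has corners at $\Pi$ on both sides of these arcs. These two corners correspond to vertices of the same type at distance 4 on an axis, so the face is central. The next arcs at $\Pi$ on the two sides have colours differing by 3 modulo 7, and so they are distinct. Thus this face has $d\ge2$ and $d+k\ge4$. By (2), $\kappa\le-5k$, and the sum of the shares at $\Sigma$ is at most $3-5<0$.

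In every case the total charge is less than 28, a contradiction. ∎

We denote images in $K^*$ by a bar.

**Lemma 6.**

1) *The vertex stabilizers of $T$ embed in $K^*$.*

2) *If $\|g\|,\|g'\|\le4$, then any element of $K^*$ conjugating $\bar g$ to $\bar g'$ has a preimage in $P$ conjugating $g$ to $g'$.*

3) *If $g,h,k\in P$ are elliptic and $\bar g\bar h=\bar k$, then $g^rh^{r'}=k$ for some $r,r'\in R$.*

4) *If $K$ is torsion-free, then so is $K^*$.*

**Proof.** An equality
$$
g_1\cdots g_m\,\rho_1^{\pm1}\cdots\rho_n^{\pm1}=1 \tag{3}
$$
in $P$, where the $\rho_i$ are relators, gives a picture with $m$ special holes and $n$ cells.

1) Suppose that $R$ contains a nontrivial elliptic element $g_1$. Among all such elements and all equalities (3) with $m=1$, choose one with the least $n$. Take a component of the graph containing a cell. The label of an ordinary face is elliptic and is a product of fewer than $n$ relators and their inverses. Hence it is trivial. Lemma 5 now gives a cancellation, contrary to minimality.

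It follows that ordinary faces have trivial labels in every picture.

2), 3) Let $g_1\cdots g_m\in R$, where either $m=2$ and $\|g_i\|\le4$, or $m=3$ and all $g_i$ are elliptic. Replace the $g_i$ by conjugates under elements of $R$ so that $n$ in (3) is as small as possible. A cancellation changes the $g_i$ only by such conjugations: the paths to the special holes are pushed off the modified disc, and pushing a path across a cell changes the conjugating element by an element of $R$. So $n=0$ by Lemma 5.

For 2), apply this to $g^z$ and $g'^{-1}$, where $z$ is any preimage of the conjugating element. For 3), apply it to $g,h,k^{-1}$.

4) By 1), $R$ acts freely on $T$, so $\pi_1(R\backslash T)=R$. For each $R$-conjugacy class of relators $\rho$, attach a 14-gon to $R\backslash T$ along the axis of $\rho$ taken modulo $\langle\rho\rangle$. We obtain a simply connected 2-complex $Z$ with an action of $K^*$.

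A map from the 2-sphere to $Z$, put in general position, gives a picture without special holes. The two cells at a cancellable arc map to the same 14-gon as mirror images, so they can be removed by a homotopy. By Lemma 5, all cells can be removed in this way. Hence $\pi_2Z=0$, and $Z$ is contractible.

The stabilizer of an edge of $Z$ fixes its ends, and the stabilizer of a 14-gon fixes its unique vertex of colour 1. So all stabilizers embed in $K$. If $K$ is torsion-free, any finite subgroup of $K^*$ acts freely on a finite-dimensional contractible complex and is therefore trivial. ∎

## 5. Construction of the group $H$

We regard $K_1,\dots,K_8$ as subgroups of $K^*$. Let $\Omega(K^*)$ consist of the images of the marked tuples of $P$, with the same degrees. Let $A^*$ be the marked group $K$, with $\deg_{A^*}y=(\deg_Ky)\,t_8^{-1}$.

**Lemma 7.** *The maps $\varphi_j\colon A^*\to K^*$ form a system. This system extends the original one, including its marked tuples and degrees. Moreover, $\varphi_8(A^*)=K$ and*
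$$
\varphi_1(y_1)\cdots\varphi_8(y_8)=f_y\quad\text{for all } y\in\Omega(A^*)\setminus\Omega(A). \tag{4}
$$

**Proof.** Only the first assertion needs proof. By assertions 1) and 2) of Lemma 6, the groups $K_j$ and the subgroups generated by marked tuples of $P$ embed in $K^*$ and remain malnormal there.

If the images of two such subgroups intersect nontrivially, then, by the same assertions, the subgroups themselves intersect nontrivially after one of them is conjugated by an element of $R$. Together with Lemma 2, this gives M2 for $K^*$ and shows that degrees are well defined. It also shows that any $y\in\Omega(K^*)$ with $\langle y\rangle\cap K_j\ne\{1\}$ is a marked tuple of $K_j$.

Assertion 3) of Lemma 6 transfers the remaining condition in the definition of a good subgroup from $K_j\subseteq P$ to $K_j\subseteq K^*$. Thus the $\varphi_j$ are good embeddings. Condition S3 holds by the definition of the degrees.

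For $a\in A\setminus\{1\}$, conditions S1 and S2 are inherited from the original system. Indeed, $K$ is malnormal in $K^*$, and marked elements of $K^*$ lying in $K$ are marked in $K$.

Let $a\in K\setminus A$, and consider the elements
$$
\alpha=\varphi_{j-1}(a)\varphi_j(a)^{-1},\qquad\beta=\varphi_{j+1}(a)\varphi_j(a)^{-1}
$$
of $P$. Each moves $u$ by the distance 2 or 4. By assertion 2) of Lemma 6, their images are nontrivial. This is S1.

Suppose that S2 fails. By Lemma 6, we have $\alpha^g=\beta$ in $P$ for some $g$ such that $\bar g$ is marked. The axis of $\alpha$, if there is one, has exactly the colours $\{j-1,j\}\setminus\{8\}$. The axis of $\beta$, if there is one, has exactly the colours $\{j,j+1\}\setminus\{8\}$. These sets differ, so both elements are elliptic. But a product of elements of $K_i\setminus K$ and $K_l\setminus K$ with $i\ne l$ is hyperbolic. Hence $j=8$.

An elliptic element fixes the midpoint between any vertex and its image. So $\alpha=\varphi_7(a)a^{-1}$ fixes $v_7$, and $\beta=\varphi_1(a)a^{-1}$ fixes $v_1$. Being conjugate, each of them fixes vertices of both colours 1 and 7. By Lemma 2, $\alpha$ fixes a unique central vertex $u'$, which is adjacent to $v_7$, and $\beta$ fixes a unique central vertex $u''$, which is adjacent to $v_1$. Neither vertex is $u$, and $gu''=u'$.

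The path $u'',v_1,u,v_7,u'$ is a geodesic, so $\|g\|\le4$. Since $\bar g$ is marked, it is the image of an elliptic element. By assertion 2) of Lemma 6, $g$ is itself elliptic. It therefore fixes the midpoint $u$ and takes $v_1$ to $v_7$. This is impossible, because the action preserves colours. ∎

Now let $L$ and $f$ be as in the main theorem. Start with the system
$$
A^{(0)}=\{1\},\qquad K^{(0)}=L*C,
$$
where $\Omega(A^{(0)})$ is empty and $\Omega(K^{(0)})$ consists of the conjugates of the tuple $c$, all of degree 1. Apply Lemma 7 with
$$
f_y=f(g)\ \text{ if } y=c^g \text{ and } g\in L,\qquad f_y=1\ \text{ for all other } y.
$$
Then apply Lemma 7 repeatedly with all $f_y=1$. At these steps, renumber the indices cyclically so that the role of $\varphi_8$ is played in turn by $\varphi_1,\varphi_2,\dots,\varphi_8,\varphi_1,\dots$. Such a renumbering does not affect relation (4) when $f_y=1$.

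We obtain increasing chains of groups $A^{(m)}$ and $K^{(m)}$. Let $A^{(\infty)}$ and $N$ be their unions, with the unions of the sets of marked tuples.

For each $j$, we have $\varphi_j(A^{(m+1)})=K^{(m)}$ for infinitely many $m$. Hence each $\varphi_j\colon A^{(\infty)}\to N$ is an isomorphism, and it maps $\Omega(A^{(\infty)})$ onto $\Omega(N)$. Let $Q$ be the free group with basis $q_1,\dots,q_7$, and put
$$
H=N\rtimes Q,\qquad\text{where }\ \varphi_8(a)^{q_j}=\varphi_j(a)\ \text{ for } a\in A^{(\infty)}.
$$

## 6. Proof of the main theorem

The group $K^{(m+1)}$ is generated by conjugates of $K^{(m)}$ under elements of $Q$. So $H$ is generated by $L$, $C$, and $Q$. If $L$ is torsion-free, then $N$ is torsion-free by Lemma 6, and hence so is $H$.

The group $H$ acts on $\Omega(N)$ by conjugation, and this action is free. Indeed, $N$ preserves degrees, while $q_j$ multiplies them on the right by $t_8^{-1}t_j$. These seven elements freely generate a free group. Thus the stabilizer of a tuple lies in $N$, and it is trivial by Lemma 1.

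Take $h\in H$. The tuple $c^h$ is marked, so $c^h=\varphi_8(y)$ for some $y\in\Omega(A^{(\infty)})$. Relation (4), at the step where $y$ first appears, gives
$$
w(h)=\varphi_1(y_1)\cdots\varphi_8(y_8)=f_y .
$$
If $h\in L$, this is $f(h)$. If $h\notin L$, then $c^h\ne c^g$ for all $g\in L$, because the action is free. So $f_y=1$. The main theorem is proved. ∎

For Corollary 1, embed the given countable torsion-free group in a nontrivial finitely generated torsion-free group $L$ [HNN49]. Take $f(1)\ne1$ and $f(g)=1$ for $g\ne1$.

For the first assertion of Corollary 2, take a nontrivial torsion-free group $L$ containing the given group, and let $f$ be nontrivial precisely on the given subset. For the second assertion, let $L$ be a free group of cardinality $\mathbf s+\mathbf n$; then $|H|=|L|$. If $\mathbf n\le\mathbf s$, use a subset of cardinality $\mathbf n$ whose complement in $L$ has cardinality $\mathbf s$. If $\mathbf s<\mathbf n$, let $f$ equal a fixed $z\ne1$ on a subset of cardinality $\mathbf s$ and equal 1 elsewhere, and take the equation $w(x)=z$.

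## 7. Proof of Theorem 1

Throughout this section, $G$ is a torsion-free group over which some equation has exactly one non-solution. In particular, $G$ is infinite.

**Lemma 8.** *Every nontrivial normal subgroup of $G$ has trivial centralizer. In particular, $G$ has trivial centre.*

**Proof.** After a change of variable, the only non-solution to an equation $w(x)=1$ is 1. Put $z=w(1)$. For any $g\ne1$, we have $z\equiv w(g)=1$ modulo the normal closure of $g$. So $z$ lies in every nontrivial normal subgroup.

If a nontrivial normal subgroup had a nontrivial centralizer, their intersection would be an abelian normal subgroup containing $z$. The map $x\mapsto w(x)z^{-1}$ is an endomorphism of this subgroup. It takes the value $z^{-1}$ at both $z$ and $z^2$, whence $z=1$, a contradiction. ∎

We consider cyclically reduced words
$$
w(x)=x^{\varepsilon_1}a_1x^{\varepsilon_2}a_2\cdots x^{\varepsilon_n}a_n,\qquad a_i\in G,\quad\varepsilon_i=\pm1,
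$$
with indices modulo $n$. As in [BST23], the coefficient $a_i$ is called *critical* if $\varepsilon_i\ne\varepsilon_{i+1}$. Critical coefficients are nontrivial. An *almost identity* is a nontrivial cyclically reduced word with only finitely many non-solutions. Its length is clearly at least 2.

For $\sigma=(p,q)\in G\times G$, the word $w(p^{-1}xq)$ is conjugate to the word $w_\sigma$ obtained from $w$ by replacing $a_i$ with
$$
qa_ip^{-1},\qquad qa_iq^{-1},\qquad pa_ip^{-1},\qquad pa_iq^{-1}
$$
when $(\varepsilon_i,\varepsilon_{i+1})$ is $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$, respectively. Call $\sigma$ *one-sided* if exactly one of $p,q$ is nontrivial. We need three observations.

**(a)** A one-sided pair changes every non-critical coefficient. Any two or three consecutive critical coefficients are fixed by a one-sided pair. Namely, take $(1,b)$ or $(b,1)$, where $b$ is one of the two, or the middle one of the three.

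**(b)** Any two consecutive coefficients are fixed by some $\sigma\ne(1,1)$. If both are critical, use (a). If exactly one is critical, take it as the entry of $\sigma$ that conjugates it; the other coefficient then determines the other entry. For $xaxa'x$, take $p\ne1$ commuting with $a^{-1}a'$ and put $q=apa^{-1}$. The case of negative exponents is symmetric.

**(c)** Suppose that $w$ is an almost identity and that $\sigma$ fixes $a_1,\dots,a_r$, but not all the coefficients. Then the *difference* $w^{-1}w_\sigma$ is nontrivial and has finitely many non-solutions. After the obvious cancellation, its sequence of exponents is
$$
-\varepsilon_n,\dots,-\varepsilon_{r+2},\ \varepsilon_{r+2},\dots,\varepsilon_n .
$$
So its cyclic reduction is an almost identity with zero exponent sum, which either has this sequence of exponents or is shorter.

**Lemma 9.**

1) *No almost identity with zero exponent sum has length at most 4.*

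2) *No almost identity of length 6 has both a non-critical coefficient and three consecutive critical ones.*

**Proof.** Every conjugate of an element $a\ne1$ equals $a^x$ for infinitely many $x$. Hence an almost identity $a^xb$ would make $a$ central, contrary to Lemma 8.

Suppose that $a^xbc^xd$ is an almost identity, where $a,b,c,d\in G\setminus\{1\}$. Choose $q$ with $b'=qbq^{-1}\ne b$, and put $d'=qdq^{-1}$. Then $a^xb'c^xd'$ is also an almost identity. Therefore
$$
(b'^{-1}b)^{c^x}=d'd^{-1}
$$
for almost all $x$, and hence for all $x$. So $b'^{-1}b$ commutes with all elements $c^x(c^{x'})^{-1}$. These generate a nontrivial normal subgroup, contrary to Lemma 8.

For the exponents $(+,+,-,-)$, a pair $(p,1)$ with $p\ne1$ fixes one of the critical coefficients. By (a) and (c), this case reduces to the previous two. Assertion 1) is proved.

Assertion 2) follows from (a), (c) with $r=3$, and assertion 1). ∎

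**Lemma 10.** *If a cyclically reduced word $w$ of length $n\le6$ has a finite nonempty set of non-solutions, then $n=6$ and all its exponents are equal.*

**Proof.** First we show that no $\sigma=(p,q)\ne(1,1)$ fixes all the coefficients. Otherwise, the map $x\mapsto p^{-1}xq$ permutes the non-solutions. Replacing $\sigma$ by a power, we may assume that it fixes a non-solution $g$. After the change of variable $x\mapsto xg$, we have $w(1)\ne1$ and $p=q\ne1$. Now $p$ commutes with all the coefficients, so $w(p^k)=p^{ek}w(1)$, where $e$ is the exponent sum. This element is trivial for at most one $k$, a contradiction.

If $n\le5$, then (b) and (c) contradict assertion 1) of Lemma 9. If $n=6$ and all the coefficients are critical, then (a) and (c) give the same contradiction.

Suppose that $n=6$ and coefficients of both kinds occur. After a cyclic shift, exactly one of $a_4,a_5$ is critical. Take $\sigma\ne(1,1)$ fixing $a_1$ and $a_2$. The difference has exponents
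$$
-\varepsilon_6,\,-\varepsilon_5,\,-\varepsilon_4,\ \varepsilon_4,\,\varepsilon_5,\,\varepsilon_6 .
$$
Either it reduces to a shorter word, or it has a non-critical coefficient and three cyclically consecutive critical ones. Both possibilities contradict Lemma 9. ∎

Suppose now that an equation of length at most 6 has exactly one non-solution. By Lemma 10 and a change of variable, we may assume that
$$
w(x)=xa_1xa_2\cdots xa_6
$$
and that the non-solution is 1.

Put $p=a_i^{-1}a_{i+1}$ and $q=a_ipa_i^{-1}$. The pair $(p,q)$ fixes $a_i$ and $a_{i+1}$. If $p\ne q$, the corresponding difference has exactly two non-solutions, 1 and $pq^{-1}$. It has length at most 6 and zero exponent sum, which contradicts Lemma 10. Hence $p=q$, that is, $a_i$ commutes with $a_{i+1}$ for every $i$.

Since $w(1)\ne1$, we may assume that $a_2\ne1$. This element commutes with $a_1,a_2,a_3$, so
$$
w(a_2^k)=\alpha^k\beta^k\gamma^k\,w(1),
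$$
where $\alpha=a_2^4$, and $\beta$ and $\gamma$ are conjugates of $a_2$ independent of $k$. Thus $\alpha^k\beta^k\gamma^k$ has the same value for $k=1,2,3$. This gives
$$
\alpha\beta^2\gamma=\beta,\qquad\alpha\beta^3\gamma=\beta^2 .
$$
Multiplying the second equality by the inverse of the first, we obtain $\alpha\beta\alpha^{-1}=\beta$. The first equality then gives $\alpha\beta\gamma=1$. Hence $w(1)=w(a_2)=1$. This contradiction proves Theorem 1. ∎
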